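\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sd}{\textup{Sd}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Expected topology of random subcomplexes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Salepci and Welschinger estimated, from above and from below, the expected Betti numbers of a random subcomplex in the iterated barycentric subdivisions of a finite simplicial complex. We give a short combinatorial proof of their theorem. The lower estimates come from one explicit cochain on the twice subdivided simplex, and all the limits come from the exact sequence of a pair.
\end{abstract}

\section{Introduction}

Let $L$ be a finite simplicial complex and $k\geq 1$. The simplices of its barycentric subdivision $\Sd(L)$ are written $[\hat\sigma_0,\ldots,\hat\sigma_p]$, where $\sigma_0<\dots<\sigma_p$ is a flag of simplices of $L$, the sign $<$ means ``is a proper face of'' and $\hat\sigma$ is the barycenter of $\sigma$. Cochains and homology have coefficients in $\Z/2\Z$, and $\delta$ is the coboundary operator. To a cochain $\epsilon\in C^{k-1}(L)$, Salepci and Welschinger \cite{SW} associate a subcomplex $V_\epsilon$ of $\Sd(L)$. It consists of the simplices $[\hat\sigma_0,\ldots,\hat\sigma_p]$ such that $\dim\sigma_0=k$ and $\delta\epsilon(\sigma_0)=1$, together with their faces. Given $\nu\in[0,1]$, let $\mu_\nu$ be the law of the random cochain whose values are independent, each being $0$ with probability $\nu$.

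Now fix $n\geq k$. We write $\Delta_n$ for the standard $n$-simplex, $f_i$ for the number of $i$-simplices, $b_i$ for the $i$-th Betti number and $\chi$ for the Euler characteristic. If $K$ is a finite $n$-dimensional complex and $\phi$ is one of these invariants, $\E_{\nu,d}(\phi)$ denotes the mean of $\phi(V_\epsilon)$ over $\epsilon\in C^{k-1}(\Sd^d(K))$. We normalize it by the number of $n$-simplices of $\Sd^d(K)$ and set
$$u_d(\phi,K)=\frac{\E_{\nu,d}(\phi)}{(n+1)!^d f_n(K)}.$$
Our purpose is to prove the following theorem, see Corollary~\ref{Cor_Upper} and Proposition~\ref{Prop_Lower}.

\begin{thm}\label{Thm_Main}
Let $1\leq k\leq n$ and $\nu\in[0,1]$. There are constants $c_i^-$, $e_i$, $c_i^+$, $0\leq i\leq n-k$, depending only on $i,n,k,\nu$, such that for every finite $n$-dimensional simplicial complex $K$ and every $0\leq i\leq n-k$,
$$c_i^-\;\leq\; \lim_{d\to+\infty}u_d(b_i,K)=e_i\;\leq\; c_i^+,$$
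$$\lim_{d\to+\infty}u_d(\chi,K)=\sum_{j=0}^{n-k}(-1)^jc_j^+
\qquad\text{and}\qquad
\sum_{j=0}^i(-1)^{i-j}e_j\leq\sum_{j=0}^i(-1)^{i-j}c_j^+.$$
Moreover, $c_i^->0$ whenever $0<\nu<1$.
\end{thm}

With lower and upper limits in place of $e_i$, this is the main theorem of \cite{SW}. Our constant $c_i^+$ is the limit of $u_d(f_i,K)$ and equals the one in \cite{SW}. Our $c_i^-$ is an explicit monomial in $\nu$ and $1-\nu$. The lower constant of \cite{SW} is a series, computed there for the uniform measure $\nu=\frac12$, and we recover that bound too. The statement in \cite{SW} does not exclude $\nu\in\{0,1\}$, but some restriction is needed, since $V_\epsilon$ is almost surely empty when $\nu=1$. We determine exactly when the lower estimate survives at these two values. These comparisons are made in the appendix, which the proof of Theorem~\ref{Thm_Main} does not use.

The hard point in \cite{SW} is the positivity of the lower constant. It is deduced from the statement that every closed codimension $k$ submanifold of $\R^n$ is realized by some $V_\epsilon$ in a high subdivision of $\Delta_n$. The argument puts the submanifold in a good position, following Whitney's triangulation method \cite{W}, and then builds isotopies by induction over the skeleta. We neither use nor reprove that statement. To bound a Betti number from below, it is enough to retract $V_\epsilon$ onto a sphere. We do this in $\Sd^2(\Delta_n)$, for all $n,k,i$ at once, with two order preserving maps, see Proposition~\ref{Prop_Model}. This is the new ingredient of the paper. Counting the copies of a local model is then done as in \cite{SW}. That idea also underlies the lower estimates for random nodal sets \cite{NS} and random real hypersurfaces \cite{GW}.

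The upper estimates of \cite{SW} rely on the asymptotics of face numbers and of dual blocks from \cite{BW,DPS,SW1}. The existence of the limits $e_i$ was proved later by the same authors \cite{SW3}, by means of a Mayer--Vietoris sequence, deformation retractions and again face number asymptotics. For positivity, \cite{SW3} appeals to \cite{SW}. Here a single estimate treats $b_i$ and $f_i$ together and needs none of these results, see Proposition~\ref{Prop_Limit}. Its principle is known. Near additivity of Betti numbers is a standard tool in random topology \cite{YSA,HT}, and Knill \cite{Kn} compared consecutive barycentric subdivisions, with geometrically small errors, to obtain universal limit spectra.

Section~\ref{Sect_Structure} describes $V_\epsilon$ and constructs the local model. Section~\ref{Sect_Upper} contains the limits and the upper estimates, and Section~\ref{Sect_Lower} the lower estimates. These three sections use only elementary simplicial homology, as in \cite{M}.

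\section{Local structure of the subcomplexes $V_\epsilon$}\label{Sect_Structure}

Let $\epsilon\in C^{k-1}(L)$. Call a simplex of $L$ \emph{active} if it has a $k$-face, possibly itself, on which $\delta\epsilon$ equals $1$. A simplex with an active face is active, so the definition of $V_\epsilon$ reads
\begin{equation}\label{Eqn_Active}
[\hat\sigma_0,\ldots,\hat\sigma_p]\in V_\epsilon\iff \sigma_0\text{ is active}\iff\sigma_0,\ldots,\sigma_p\text{ are all active.}
\end{equation}
In particular $\dim V_\epsilon\leq\dim L-k$. Whether $\sigma$ is active depends only on $\epsilon|_\sigma$. Hence the construction is \emph{local}: for every subcomplex $M$ of $L$, we have $V_\epsilon\cap |M|=V_{\epsilon|_M}$, and if $\epsilon$ has law $\mu_\nu$, then so does $\epsilon|_M$.

Below, $\sigma*\tau$ is the simplex spanned by the vertices of $\sigma$ and $\tau$.

\begin{prop}\label{Prop_Model}
For every $0\leq i\leq n-k$, there is a cochain $\epsilon_i\in C^{k-1}(\Sd^2(\Delta_n))$ such that $V_{\epsilon_i}$ is disjoint from $\partial\Delta_n$ and retracts onto an $i$-sphere. In particular, $b_i(V_{\epsilon_i})\geq1$.
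\end{prop}

\begin{proof}
Choose faces $\Delta_{i+1}<\dots<\Delta_n$ of $\Delta_n$, of dimensions $i+1,\ldots,n$. The simplex $\theta=[\hat\Delta_{i+1},\ldots,\hat\Delta_n]$ of $\Sd(\Delta_n)$ has dimension $n-i-1\geq k-1$. We can thus choose a $(k-1)$-simplex $\eta$ of $\Sd(\theta)$ and a facet $\rho$ of $\eta$, with $\rho=\emptyset$ if $k=1$. Let $X$ be the subcomplex made of all simplices of $\Sd^2(\Delta_n)$ whose vertices belong to $\{\hat\tau \mid \tau\in\Sd(\Delta_n),\ \theta<\tau\}$. It has three properties.
\begin{enumerate}
\item[(a)] \emph{$X$ is an $i$-sphere.} The simplices $\tau>\theta$ are the $\alpha*\theta$ with $\alpha\in\Sd(\partial\Delta_{i+1})$, so that $X\cong\Sd^2(\partial\Delta_{i+1})$.
\item[(b)] \emph{No vertex of $X$ lies in $\partial\Delta_n$.} Indeed, $\hat\Delta_n$ is a vertex of every $\tau>\theta$.
\item[(c)] \emph{No vertex of $\eta$ lies in $X$, and $\eta*\xi\in\Sd^2(\Delta_n)$ for every $\xi\in X$.} Indeed, $\eta$ is a flag of faces of $\theta$, while $\xi$ is a flag of simplices strictly containing $\theta$.
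\end{enumerate}
Define $\epsilon_i$ to be $1$ on the simplices $\rho*x$, where $x$ is a vertex of $X$, and $0$ on all other $(k-1)$-simplices.

An active simplex $\sigma$ has a face on which $\epsilon_i=1$, so it has a vertex in $X$. By (b), $\sigma$ is not contained in $\partial\Delta_n$, whence $V_{\epsilon_i}\cap\partial\Delta_n=\emptyset$. Furthermore, the vertices of $\sigma$ which lie in $X$ span a simplex $r(\sigma)$ of $X$.

Conversely, for a vertex $x$ of $X$, the $k$-simplex $\eta*x$ has exactly one facet on which $\epsilon_i=1$, namely $\rho*x$. So $\delta\epsilon_i(\eta*x)=1$, and $s(\xi)=\eta*\xi$ is active for every simplex $\xi$ of $X$.

The maps $r$ and $s$ preserve inclusion, and $r(s(\xi))=\xi$ by (c). By (\ref{Eqn_Active}), they induce simplicial maps $\Sd(X)\to V_{\epsilon_i}\to\Sd(X)$ whose composition is the identity. The result follows from (a).
\end{proof}

When $k=1$, for instance, $\epsilon_i$ is the indicator function of the vertices of the sphere $X$. One may picture $V_{\epsilon_i}$ as a tube around $X$, with projection $r$ and section $s$.

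\section{Expected topology of $V_\epsilon$, limits and upper estimates}\label{Sect_Upper}

\begin{prop}\label{Prop_Limit}
Let $\phi$ be $b_i$ or $f_i$. There is a constant $c(\phi)$ such that, for every finite $n$-dimensional simplicial complex $K$,
$$u_d(\phi,K)=c(\phi)+O\big((n+1)^{-d}\big).$$
The implied constant may depend on $K$, but $c(\phi)$ does not.
\end{prop}

\begin{proof}
For a pair of finite complexes $W\subset V$, set $b_i(V,W)=\dim H_i(V,W)$ and $f_i(V,W)=f_i(V)-f_i(W)$. Writing $\#W$ for the total number of simplices of $W$, we have
$$|\phi(V)-\phi(V,W)|\leq\#W.$$
This is clear for $f_i$. For $b_i$ it follows from the exact sequence $H_i(W)\to H_i(V)\to H_i(V,W)\to H_{i-1}(W)$.

Let $\epsilon\in C^{k-1}(\Sd^d(K))$ and let $W_\epsilon$ be the part of $V_\epsilon$ lying in the $(n-1)$-skeleton of $K$. After $d+1$ subdivisions, a simplex of dimension less than $n$ is cut into at most $n!^{d+1}$ maximal simplices, each with at most $2^n$ faces. Thus $\#W_\epsilon\leq 2^n n!^{d+1}\#K$.

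The chain complex of $(V_\epsilon,W_\epsilon)$ is the direct sum of those of the pairs $(V_\epsilon\cap\sigma,V_\epsilon\cap\partial\sigma)$, where $\sigma$ runs over the $n$-simplices of $K$. So $\phi(V_\epsilon,W_\epsilon)=\sum_\sigma\phi(V_\epsilon\cap\sigma,V_\epsilon\cap\partial\sigma)$. By locality, all $f_n(K)$ terms have the same mean, which does not depend on $K$. Denote it by $(n+1)!^da_d$. Taking means and dividing by $(n+1)!^df_n(K)$, we obtain
\begin{equation}\label{Eqn_ad}
u_d(\phi,K)=a_d+O\big((n+1)^{-d}\big).
\end{equation}
By definition, $u_{d+1}(\phi,\Delta_n)=u_d(\phi,\Sd(\Delta_n))$. Applying (\ref{Eqn_ad}) to both sides gives $a_{d+1}-a_d=O((n+1)^{-d})$. Summing this geometric series, we find a constant $c(\phi)$ with $a_d=c(\phi)+O((n+1)^{-d})$, and (\ref{Eqn_ad}) concludes the proof.
\end{proof}

We define $e_i=c(b_i)$ and $c_i^+=c(f_i)$.

\begin{cor}\label{Cor_Upper}
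For every $0\leq i\leq n-k$,
$$e_i\leq c_i^+\qquad\text{and}\qquad\sum_{j=0}^i(-1)^{i-j}e_j\leq\sum_{j=0}^i(-1)^{i-j}c_j^+.$$
Moreover, $u_d(\chi,K)$ converges to $\sum_{j=0}^{n-k}(-1)^jc_j^+$ for every finite $n$-dimensional $K$.
\end{cor}

\begin{proof}
Every $V_\epsilon$ satisfies $b_i\leq f_i$ and $\chi=\sum_{j=0}^{n-k}(-1)^jf_j$. Also, $\sum_{j=0}^i(-1)^{i-j}(f_j-b_j)$ is the rank of the boundary operator $C_{i+1}(V_\epsilon)\to C_i(V_\epsilon)$, so it is nonnegative. Take means, normalize and apply Proposition~\ref{Prop_Limit}.
\end{proof}

\section{Expected topology of $V_\epsilon$, lower estimates}\label{Sect_Lower}

The cochain $\epsilon_i$ of Proposition~\ref{Prop_Model} equals $1$ on $N_i=f_0(\Sd^2(\partial\Delta_{i+1}))$ simplices, out of $N=f_{k-1}(\Sd^2(\Delta_n))$. We define
$$c_i^-=\frac{\mu_\nu(\epsilon_i)}{(n+1)!^2}=\frac{(1-\nu)^{N_i}\,\nu^{N-N_i}}{(n+1)!^2},$$
which is positive when $0<\nu<1$.

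\begin{prop}\label{Prop_Lower}
For every finite $n$-dimensional simplicial complex $K$, every $0\leq i\leq n-k$ and every $d\geq2$, we have $u_d(b_i,K)\geq c_i^-$. In particular, $e_i\geq c_i^-$.
\end{prop}

\begin{proof}
Identify each $n$-simplex $\sigma$ of $\Sd^{d-2}(K)$ affinely with $\Delta_n$. Given $\epsilon\in C^{k-1}(\Sd^d(K))$, say that $\sigma$ is \emph{good} if the restriction of $\epsilon$ to $\Sd^2(\sigma)$ is $\epsilon_i$. This has probability $\mu_\nu(\epsilon_i)$.

If $\sigma$ is good, then $V_\epsilon\cap\sigma$ is a copy of $V_{\epsilon_i}$ and lies in the interior $\mathring\sigma$ of $\sigma$. Since $\sigma$ has maximal dimension, $\mathring\sigma$ is open in $|K|$. So this copy is both closed and open in $V_\epsilon$, and it contributes at least $1$ to $b_i(V_\epsilon)$. Distinct good simplices give disjoint copies. Therefore $b_i(V_\epsilon)$ is at least the number of good simplices, whose mean is $(n+1)!^{d-2}f_n(K)\mu_\nu(\epsilon_i)$.
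\end{proof}

This completes the proof of Theorem~\ref{Thm_Main}.

\appendix
\section{Comparison with the constants of Salepci and Welschinger}

\subsection{The upper constants}

Let $\lambda_{m,i}$ be the number of ordered partitions of an $m$-element set into $i$ nonempty blocks, with $\lambda_{0,0}=1$. For $m\geq 1$, this is also the number of interior $(i-1)$-simplices of $\Sd(\Delta_{m-1})$. A complex $L$ has $f_p(L)\binom{p+1}{l+1}\lambda_{p-l,i}$ flags $\sigma_0<\dots<\sigma_i$ with $\dim\sigma_0=l$ and $\dim\sigma_i=p$. By (\ref{Eqn_Active}), such a flag never belongs to $V_\epsilon$ if $l<k$. Otherwise it does with probability $1-\mu_\nu(Z^{k-1}(\Delta_l))$, where $Z^{k-1}$ is the space of cocycles.

Take $L=\Sd^d(\Delta_n)$. The limits $q_{p,n}=\lim_d f_p(\Sd^d(\Delta_n))/(n+1)!^d$ exist by \cite{BW,DPS}, and we get
$$c_i^+=\sum_{p=k+i}^n q_{p,n}\sum_{l=k}^{p-i}\binom{p+1}{l+1}\lambda_{p-l,i}\big(1-\mu_\nu(Z^{k-1}(\Delta_l))\big).$$
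This is the constant $c_i^+(n,k)$ of \cite[\S4.3]{SW}, where the same count appears in the appendix.

\subsection{The lower constants}

The counting argument of \cite[\S5.1]{SW} allows several models at once. We include it in order to recover the series given there.

\begin{prop}\label{Prop_Series}
Let $(\R^n,\Sigma_j)_{j\in J}$ be pairwise non-homeomorphic pairs, where each $\Sigma_j$ is a closed connected submanifold, and let $m_j\geq0$ be integers. Let $p_j$ be the probability that $(\mathring\Delta_n,V_\epsilon\cap\mathring\Delta_n)$ is homeomorphic to $(\R^n,\Sigma_j)$, for $\epsilon\in C^{k-1}(\Sd^{m_j}(\Delta_n))$. Then
$$e_i\geq\sum_{j\in J}\frac{p_j\,b_i(\Sigma_j)}{(n+1)!^{m_j}}.$$
\end{prop}

\begin{proof}
We may assume that $J$ is finite. Let $d\geq\max_j m_j$ and $\epsilon\in C^{k-1}(\Sd^d(\Delta_n))$. Call $(j,\sigma)$ an \emph{occurrence} if $\sigma$ is an $n$-simplex of $\Sd^{d-m_j}(\Delta_n)$ and $(\mathring\sigma,V_\epsilon\cap\mathring\sigma)\cong(\R^n,\Sigma_j)$. Then $V_\epsilon\cap\mathring\sigma$ is compact, connected and open in $V_\epsilon$, so it is a connected component.

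Suppose that two occurrences $(j,\sigma)$ and $(j',\sigma')$ give the same component $C$. Choose a compact convex neighborhood $B$ of $C$ in $\mathring\sigma\cap\mathring\sigma'$. Rescaling the rays from an interior point of $B$, outside $B$, gives a homeomorphism $\mathring\sigma\to\mathring\sigma'$ which fixes $B$ pointwise. Hence $j=j'$. The simplices $\sigma$ and $\sigma'$ then belong to the same subdivision and their interiors meet, so $\sigma=\sigma'$.

It follows that $b_i(V_\epsilon)$ is at least the sum of $b_i(\Sigma_j)$ over all occurrences. By locality, the mean number of occurrences with a given $j$ is $(n+1)!^{d-m_j}p_j$. Divide by $(n+1)!^d$ and let $d\to+\infty$.
\end{proof}

Let $\nu=\frac12$. The complex $\Sd^{m_j}(\Delta_n)$ carries a nonzero $(k-1)$-cocycle: the constant $1$ if $k=1$, and otherwise the coboundary of the indicator function of a $(k-2)$-simplex. Adding it to $\epsilon$ does not change $V_\epsilon$. So $p_j\geq2^{1-f_{k-1}(\Sd^{m_j}(\Delta_n))}$ as soon as $p_j\neq0$. In \cite{SW}, $\mathbf{C}(m)$ is the set of classes of pairs $(\R^n,\Sigma)$ of complexity $m$, with $\Sigma$ closed, connected and of codimension $k$. By the definition of complexity, these sets are disjoint and every pair in $\mathbf{C}(m)$ is realized in $\Sd^m(\Delta_n)$. Proposition~\ref{Prop_Series} thus yields
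$$e_i\geq\sum_{m\geq1}\frac{1}{2^{f_{k-1}(\Sd^m(\Delta_n))-1}(n+1)!^m}\sum_{(\R^n,\Sigma)\in\mathbf{C}(m)}b_i(\Sigma),$$
and the right hand side is the constant $c_i^-(n,k)$ of \cite{SW}.

\subsection{The extreme values of $\nu$}

\begin{prop}
Let $\nu\in\{0,1\}$. Then $e_i>0$ if and only if $\nu=0$, $k$ is even and $i=n-k$.
\end{prop}

\begin{proof}
The cochain $\epsilon$ is almost surely constant. If $\nu=1$, or if $\nu=0$ and $k$ is odd, then $\delta\epsilon=0$ and $V_\epsilon$ is empty. Suppose that $\nu=0$ and $k$ is even, so that $\delta\epsilon=1$ on every $k$-simplex. For $K=\partial\Delta_{n+1}$, the complex $V_\epsilon$ is the $(n-k)$-skeleton of the cell decomposition of the $n$-sphere dual to $\Sd^d(K)$. Hence $b_i(V_\epsilon)\leq1$ and $e_i=0$ for $i<n-k$. On the other hand, $V_\epsilon$ contains $V_{\epsilon'}$ for every cochain $\epsilon'$ and has dimension $n-k$, so $b_{n-k}(V_\epsilon)\geq b_{n-k}(V_{\epsilon'})$. Averaging over $\epsilon'$ shows that $e_{n-k}$ is at least its value at $\nu=\frac12$, which is positive.
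\end{proof}

Finally, $c_i^+$ is a polynomial in $\nu$ which vanishes at $\nu=1$. No positive lower constant can therefore be independent of $\nu$.

\end{document}
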